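# Horrocks' criterion in rank three on a general hypersurface in $\mathbb P^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on a general hypersurface of degree $d\ge 6$ in $\mathbb P^4$, every vector bundle of rank at most three without intermediate cohomology is a direct sum of line bundles. The bounds on the degree and on the rank are both optimal. This proves the threefold case of the generic Buchweitz–Greuel–Schreyer conjecture of Ravindra and Tripathi.

## 1. Introduction

We work over $\mathbb C$. Let $X\subset\mathbb P^4$ be a smooth hypersurface of degree $d$. A vector bundle $E$ on $X$ is *arithmetically Cohen–Macaulay* (ACM) if $H^1(E(t))=H^2(E(t))=0$ for all $t$. It *splits* if it is a direct sum of line bundles.

### Previous results

Madonna [M] proved that a rank two ACM bundle, twisted so that $H^0(E)\neq0=H^0(E(-1))$, splits unless $2-d<c_1(E)<d$. Exceptions occur on special hypersurfaces of every degree $d\ge2$, for example on those containing a line. Chiantini and Madonna [CM] showed that there are no exceptions on a general sextic. Mohan Kumar, Rao and Ravindra [MRR2] then proved the following; see also [R].

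> For each $d\ge6$ there is a nonempty Zariski open set of hypersurfaces of degree $d$ in $\mathbb P^4$ on which every rank two ACM bundle splits.

Ravindra and Tripathi [RT1, RT2] proposed a generic version of a conjecture of Buchweitz, Greuel and Schreyer [BGS]. It says that on a general hypersurface of dimension $n$ and sufficiently high degree, every ACM bundle of rank less than $2^{\lfloor (n+1)/2\rfloor}$ splits. For $n=3$, what remains after [MRR2] is rank three.

Rank three ACM bundles are known to split on smooth hypersurfaces of dimension at least five (Tripathi [T]), and on general hypersurfaces of degree at least three in $\mathbb P^5$ [RT2]. For general hypersurfaces in $\mathbb P^4$, the best results known to me are the partial ones of [RT3]. They bound the first Chern class and the regularity, and they exclude rank three Ulrich bundles. I have not had access to the full text of [RT3], and nothing from it is used here.

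### The new result

**Theorem 1.** *For each $d\geq 6$ there is a nonempty Zariski open set of hypersurfaces $X\subset \mathbb P^4$ of degree $d$ on which every ACM bundle of rank at most three splits.*

The new case is rank three. There is no hypothesis on Chern classes, stability, or the number of generators.

Both bounds are optimal. If $2\le d\le5$, then $X$ contains a line, so it carries a non-split ACM bundle of rank two [M], and hence one of rank three. For any $d\ge 2$, the choice of a point on $X$ lets us write its equation as $\sum_{i=1}^4x_ih_i$. The associated Koszul matrix factorization [BGS] gives an ACM bundle of rank four with eight minimal generators. So **the least rank of a non-split ACM bundle on a general $X$ of degree $d\ge6$ is exactly four.**

Theorem 1 also extends Ravindra's theorem [R] on arithmetically Gorenstein curves.

**Corollary 2.** *Let $X$ be as in Theorem 1. Let $C\subset X$ be an ACM curve whose canonical module has two generators. Then $C=X\cap\Sigma$, where $\Sigma\subset\mathbb P^4$ is a surface defined by the maximal minors of a $3\times2$ matrix of forms.*

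*Proof.* Let $R$ be the coordinate ring of $X$. The two generators of $\operatorname{Ext}^1_R(I_C,R)$ give an extension $0\to F\to M\to I_C\to0$, with $F$ free of rank two and $M$ maximal Cohen–Macaulay of rank three. By Theorem 1, $M$ is free. Apply the Hilbert–Burch theorem and lift the matrix to $\mathbb P^4$. ∎

### Method

A non-split bundle on a general $X$ deforms with $X$ in every direction. In §3 we deduce that a certain exterior square has a torsion element far above the degrees of some of its generators. In §§4–6 we show that this is impossible.

The deformation argument comes from [MRR1]. Symmetric and exterior powers of the resolution, and the isomorphism $\wedge^2E\cong E^\vee(c_1)$, were used in [MRR1, T, RT2]. Lemma 3.4 is an algebraic form of the mechanism behind the Green–Voisin theorem on the Abel–Jacobi map [G], which was applied to curves in [Wu] and [R]. The main new ingredient is the map $w$ in §3, which makes this mechanism available in rank three.

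## 2. Preliminaries

Let $S=\mathbb C[x_0,\dots,x_4]$, with irrelevant ideal $\mathfrak m$. Let $X=\{f=0\}$ be smooth of degree $d$, and put $R=S/(f)$. By the Grothendieck–Lefschetz theorem $R$ is factorial, so graded reflexive $R$-modules of rank one are free. The functor $\Gamma_*$ identifies ACM bundles with graded maximal Cohen–Macaulay $R$-modules. The *support* of a graded module means the support of its sheaf on $\mathbb P^4$.

### Rank three bundles

Let $E$ be an ACM bundle of rank three. Put $M=\Gamma_*E$ and $M'=\Gamma_*E^\vee$. We shift the gradings so that $H^0(E(t))$ has degree $t+c_1(E)/3$ and $H^0(E^\vee(t))$ has degree $t-c_1(E)/3$.

Fix an isomorphism $\wedge^3E\cong\mathcal O_X(c_1)$. It gives degree-preserving determinants and cross products
$$\wedge^3M\to R,\qquad \wedge^3M'\to R,\qquad \times:\wedge^2M\to M',\qquad \times:\wedge^2M'\to M .$$
We write $M\times M\subset M'$ and $M'\times M'\subset M$ for the images of the last two maps. For $u,v\in M$ and $\zeta,\zeta_i\in M'$, the usual identities hold:
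$$\zeta\times(u\times v)=\zeta(v)u-\zeta(u)v, \tag{1}$$
$$\zeta_1(u)\,\zeta_2\times\zeta_3+\zeta_2(u)\,\zeta_3\times\zeta_1+\zeta_3(u)\,\zeta_1\times\zeta_2=\det(\zeta_1,\zeta_2,\zeta_3)\,u. \tag{2}$$

Take a minimal resolution
$$0\to F_1=\bigoplus_{j=1}^mS(-b_j)\xrightarrow{\ \phi\ }F_0=\bigoplus_{i=1}^mS(-a_i)\to M\to0,$$
with $a_1\le\dots\le a_m$ and $b_1\le\dots\le b_m$. Let $u_1,\dots,u_m$ be the corresponding generators of $M$.

There is a matrix $\psi$ with $\phi\psi=\psi\phi=f\cdot\mathrm{id}$. Modulo $f$, the matrices $\phi,\psi$ form an exact periodic complex, and so do their transposes. Hence $M'$ has minimal generators $y_j$ of degree $d-b_j$, given by $y_j(u_i)=\psi_{ji}$, with defining relations
$$\rho_i=\sum_j\phi_{ij}y_j\qquad(1\le i\le m).$$
If $E$ has no line bundle summand, then the pairing $M\otimes M'\to R$ takes values in $\mathfrak m$, so the entries of $\psi$ lie in $\mathfrak m$.

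Comparing Chern characters on $\mathbb P^4$ gives $\sum(b_i-a_i)=3d$ and, with our shifted grading, $\sum(b_i^2-a_i^2)=3d^2$. Equivalently,
$$\sum_{i=1}^m\bigl(p(a_i)-p(b_i)\bigr)=3\bigl(p(0)-p(d)\bigr)\quad\text{for every polynomial $p$ of degree at most }2. \tag{3}$$

### General hypersurfaces

**Proposition 2.1.** *A general $X$ of degree $d\ge6$ has the following properties.*

- **(G1)** *Every ACM bundle of rank at most two splits. Moreover, $f$ is not of the form $g_1h_1+g_2h_2+g_3h_3$ with all $g_i,h_i$ forms of positive degree.*
- **(G2)** *$X$ contains no integral plane curve of degree at most $3$, no integral curve of degree at most $7$ spanning a $\mathbb P^3$, and no integral curve of degree at most $10$ spanning $\mathbb P^4$.*
- **(G3)** *If $d=6$, no hyperplane section of $X$ is defined by the determinant of a $6\times6$ matrix of linear forms.*
- **(G4)** *If $E$ is a rank three ACM bundle with no line bundle summand, then the image of $M\otimes M'\to\operatorname{End}(M)$ contains $g\cdot\mathrm{id}$ for every $g\in S_d$.*

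*Proof.* **(G1).** The first statement is [MRR2]. An expression $f=\sum_{i=1}^3 g_ih_i$ makes $f$ the Pfaffian of a $4\times4$ skew matrix with entries in $\mathfrak m$. Its cokernel would be a non-split ACM bundle of rank two.

**(G2).** Compare [Wu]. We give a direct argument that allows singular curves. The plane curves are excluded by (G1), since their ideals are generated by three forms of degree less than $d$.

Let $Z$ be an integral curve of degree $\delta$ spanning a $\mathbb P^r$, where $r\in\{3,4\}$. Let $g$ be its geometric genus, and let $h$ be $h^0(\mathcal O(1))$ on its normalization. By Castelnuovo's lemma [ACGH, Ch. III], $Z$ imposes at least
$$\sum_{i=0}^6\min\{\delta,\ i(r-1)+1\}$$
conditions on forms of degree $d$. In our ranges of $\delta$, this is at least $5\delta+2$ for $r=4$, and at least $4\delta+7$ for $r=3$.

Integral plane curves of degree $\delta$ and geometric genus $g$ depend on at most $3\delta+g-1$ parameters [HM, Ch. 3]. The curve $Z$ is determined by its span, a birational plane projection, and $r-2$ further sections of $\mathcal O(1)$ on the normalization. So $Z$ depends on at most $3\delta-1+g+2h$ parameters if $r=4$, and on at most $3\delta+3+g+h$ if $r=3$.

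If $\mathcal O(1)$ is nonspecial, then $g+h=\delta+1$. If it is special, the bounds of Clifford and Castelnuovo leave these cases:

- $r=4$, $h\le6$, and $\delta=8,9,10$, with $g\le5,7,9$ respectively;
- $r=3$, $h=4$, and $\delta=6,7$, with $g\le4,6$ respectively.

In every case the number of parameters is at most $5\delta+1$ for $r=4$, and at most $4\delta+6$ for $r=3$. This is less than the number of conditions.

**(G3).** The $6\times6$ linear matrices in four variables form a space of dimension $144$. The group $SL_6\times SL_6$ preserves the determinant and acts with finite generic stabilizer. So the determinants depend on at most $74$ parameters, and have codimension at least $10$ in the $84$-dimensional space of sextics. Hyperplanes depend on only four parameters.

**(G4).** We first bound the degrees in the resolution, on any smooth $X$. Since $\det\phi\ne0$ and $\phi$ is minimal, $b_i>a_i$ for all $i$. Thus $m\le3d$ and $b_i-a_i\le3d$.

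Suppose $b_i\le a_{i+1}$ for some $i<m$. Then $\phi$ is block triangular with square diagonal blocks, so $M$ is an extension of two nonzero maximal Cohen–Macaulay modules. One of them has rank one and is free. Since $R$ is Gorenstein, the extension splits, contrary to hypothesis. Hence $a_{i+1}<b_i$ for all $i<m$. Up to a shift, only finitely many sequences $(a_i,b_i)$ can therefore occur.

For each such sequence, consider the variety of triples $(\phi,\psi,f)$ of the prescribed degrees with $\phi\psi=f\cdot\mathrm{id}$. Stratify it into finitely many smooth locally closed subvarieties. By generic smoothness, the projection of each stratum to $S_d$ is submersive at every point over a general $f$. So for each $g\in S_d$ there are matrices $\dot\phi,\dot\psi$ with
$$\dot\phi\,\psi+\phi\,\dot\psi=g\cdot\mathrm{id}.$$
The element $\sum\dot\phi_{ij}\,u_i\otimes y_j$ then maps to $g\cdot\mathrm{id}_M$. ∎

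From now on, $d\geq 6$ and $X$ is smooth and satisfies (G1)–(G4).

## 3. A torsion element in the exterior square

In this section $E$ is a rank three ACM bundle with no line bundle summand.

**Proposition 3.1.** *Let $\xi\in M'$ be homogeneous of degree $t$, with $\xi\notin M\times M$. Then there is an element $\tau\in H^0_{\mathfrak m}(\wedge^2M')$ of degree $3d-5-t$ that does not lie in $\mathfrak m^d\wedge^2M'$.*

We need three lemmas. The first is a form of Auslander–Reiten duality.

**Lemma 3.2.** *Let $\gamma\in\operatorname{Hom}(M',M)=\Gamma_*(E\otimes E)$ have degree $t$. Suppose $\gamma$ is not in the image of $M\otimes M$. Then there is $\tau\in H^0_{\mathfrak m}(M'\otimes M')$ of degree $3d-5-t$ such that $(\gamma\otimes1)\tau\ne0$ in $M\otimes M'$.*

*Proof.* For ACM bundles $V,W$, let $K(V,W)$ and $C(V,W)$ be the kernel and cokernel of
$$\Gamma_*V\otimes\Gamma_*W\to\Gamma_*(V\otimes W).$$
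The kernel is $H^0_{\mathfrak m}(\Gamma_*V\otimes\Gamma_*W)$.

Restricting the resolution of $W$ to $X$ gives an exact sequence
$$0\to W(-d)\to G_1\to G_0\to W\to0,$$
where $G_0,G_1$ are split bundles and $\Gamma_*G_1\to\Gamma_*G_0$ presents $\Gamma_*W$. Tensor this sequence with $V$. Since the $V\otimes G_i$ are ACM, we obtain
$$K(V,W)\cong H^1_*(V\otimes W)(-d),\qquad C(V,W)\cong H^2_*(V\otimes W)(-d),$$
naturally in $V$. As $\omega_X=\mathcal O_X(d-5)$, Serre duality gives a perfect pairing
$$K(V,E^\vee)_{3d-5-t}\times C(V^\vee,E)_t\to\mathbb C,$$
which is also natural in $V$.

Take $V=E^\vee$ and choose $\tau$ with $\langle\tau,\gamma\rangle\neq0$. By naturality, $\langle(\gamma\otimes1)\tau,\mathrm{id}_E\rangle=\langle\tau,\gamma\rangle\ne0$. ∎

**Lemma 3.3.** *Every element of $H^0_{\mathfrak m}(M\otimes M)$ is an alternating tensor. The same holds for $M'$.*

*Proof.* Let $F=(F_1\to F_0)$. The free complex $F\otimes_SF$ has length two, with $H_0=M\otimes M$ and $H_2=0$. Its local hypercohomology vanishes in degrees less than three. Therefore
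$$H^0_{\mathfrak m}(M\otimes M)\cong H^2_{\mathfrak m}(H_1)=H^1_*(\widetilde{H_1}),$$
compatibly with the involution that exchanges the two factors.

Consider the map
$$(F_0\otimes F_0)(-d)\to H_1,\qquad x\otimes y\mapsto[\psi x\otimes y-x\otimes\psi y].$$
Under the identification $H_1=\ker(F_1\otimes M\to F_0\otimes M)$, it is induced by $\psi\otimes1$. The periodic complex is locally split exact on $X$, so this map induces an isomorphism $(E\otimes E)(-d)\cong\widetilde{H_1}$.

The formula shows that the involution on $\widetilde{H_1}$ corresponds to *minus* the exchange on $E\otimes E$. Hence the symmetric part of $H^0_{\mathfrak m}(M\otimes M)$ is $H^1_*(\wedge^2E)(-d)$. This vanishes because $\wedge^2E\cong E^\vee(c_1)$ is ACM. The same proof applies to $E^\vee$. ∎

Let $\pi:M\otimes M'\to\operatorname{End}(M)$ be the natural map, and put
$$T=\ker\pi,\qquad J=\pi^{-1}(R\cdot\mathrm{id}).$$

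**Lemma 3.4.** *The module $T\cap\mathfrak m^dJ$ vanishes in all degrees $\ge2d+1$.*

*Proof.* Define a product on $M\otimes M'$ by $(u\otimes\zeta)(u'\otimes\zeta')=\zeta(u')\,u\otimes\zeta'$. If $\pi(h)=p\cdot \mathrm{id}$ and $\pi(h')=p'\cdot\mathrm{id}$, then
$$p\,h'=hh'=p'h. \tag{4}$$

By (G4) there is a linear map $S_d\to J_d$, $g\mapsto h_g$, with $\pi(h_g)=g\cdot\mathrm{id}$ and $h_f=0$. Extend it to an $S$-linear map $H:S\otimes_{\mathbb C}S_d\to J$. If $h\in J$ lies over $p$, then (4) gives $gh=p\,h_g$. Consequently
$$\mathfrak m^dT=0,\qquad \mathfrak m^dJ\subset\operatorname{im}H.$$

Suppose $H(z)\in T$, with $z$ homogeneous of degree at least $2d+1$. The multiplication map $S\otimes S_d\to S$ sends $z$ to a multiple $pf$ of $f$. Replacing $z$ by $z-p\otimes f$ does not change $H(z)$. So we may assume that $z$ is a syzygy of $\mathfrak m^d$.

These syzygies are generated by linear ones. Write $z=\sum p_iz_i$, where each $z_i$ is a syzygy of degree $d+1$ and $\deg p_i\ge d$. Each $H(z_i)$ lies in $T$, so $H(z)\in\mathfrak m^dT=0$. ∎

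*Proof of Proposition 3.1.* Define $w:\wedge^3M'\to M\otimes M'$ by
$$w(\zeta_1\wedge\zeta_2\wedge\zeta_3)=(\zeta_2\times\zeta_3)\otimes\zeta_1+(\zeta_3\times\zeta_1)\otimes\zeta_2+(\zeta_1\times\zeta_2)\otimes\zeta_3 .$$
By (2), the image of $w$ lies in $J$.

Let $\gamma:M'\to M$ be the map $\zeta\mapsto\xi\times\zeta$. The cross product $E\otimes E\to E^\vee$ sends the tensor $\gamma$ to $\pm2\xi$. So $\gamma$ is not in the image of $M\otimes M$.

Choose $\tau$ as in Lemma 3.2. By Lemma 3.3,
$$\tau=\sum_i(\zeta_i\otimes\zeta_i'-\zeta_i'\otimes\zeta_i),$$
which we identify with $\sum\zeta_i\wedge\zeta_i'\in H^0_{\mathfrak m}(\wedge^2M')$. Since $M$ is torsion-free, $\sum\zeta_i\times\zeta_i'=0$. Hence
$$w(\xi\wedge\tau)=\sum_i\bigl((\xi\times\zeta_i)\otimes\zeta_i'-(\xi\times\zeta_i')\otimes\zeta_i\bigr)=(\gamma\otimes1)\tau\neq0.$$

This element is killed by a power of $\mathfrak m$, so it lies in $T$. Its degree is $3d-5$, which is at least $2d+1$ because $d\ge6$. If $\tau$ were in $\mathfrak m^d\wedge^2M'$, the element would also lie in $\mathfrak m^dJ$, contradicting Lemma 3.4. ∎

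## 4. Matrices of linear forms

We use the following standard observation; compare [GLP, §1].

**Lemma 4.1.** *Let $C$ be a bounded complex of graded $S$-modules with finitely generated homology. Suppose $H_i(C)=0$ for $i<0$, and $H_i(C)$ has finite support for $i>0$. Then $\mathbb H^q_{\mathfrak m}(C)\to H^q_{\mathfrak m}(H_0(C))$ is surjective for $q\ge0$.*

*In particular, if the $C_i$ are free and $C_{5-q}$ is generated in degrees at most $v$, then $H^q_{\mathfrak m}(H_0(C))_t=0$ for $t>v-5$.*

*Proof.* The obstructions to surjectivity lie in the groups $H^{q+1+i}_{\mathfrak m}(H_i(C))$ with $i\ge1$. These vanish because $H_i(C)$ has Krull dimension at most one. For a free complex, $\mathbb H^q_{\mathfrak m}(C)$ is a subquotient of $H^5_{\mathfrak m}(C_{5-q})$. ∎

Let $L$ be an $n\times s$ matrix of linear forms. Put
$$N=\operatorname{coker}\bigl(L^{T}:S(-1)^n\to S^s\bigr),\qquad D_p=\{x\in\mathbb P^4:\operatorname{rank}L(x)\le s-p\}.$$
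Then $D_1$ is the support of $N$, and the ideal $I_s(L)$ of $s\times s$ minors annihilates $N$.

**Lemma 4.2.**

(a) *If $s\ge2$ and $D_2$ is finite, then $H^0_{\mathfrak m}(\wedge^2N)_t=0$ for $t\ge s-1$.*

(b) *If $s\le2$ and $D_1$ is finite, then $H^0_{\mathfrak m}(N)_t=0$ for $t\ge2$, and $H^1_{\mathfrak m}(S/I_s(L))_t=0$ for $t\ge1$.*

*Proof.* (a) If $s=2$, then $\wedge^2N$ is a quotient of $S$ by linear forms, and the claim is clear. For $s\ge3$ we use the Kempf–Lascoux–Weyman method [W, Chs. 4–5].

Let $G$ be the Grassmannian of rank two quotients of $V=\mathbb C^s$, with universal quotient $\mathcal Q$. The rows of $L$ give $n$ sections of $\mathcal Q$ on $G\times\operatorname{Spec}S$. Their common zeros lie over the affine cone on $D_2$. Their Koszul complex, twisted by $\det\mathcal Q$, has terms
$$\mathcal K_p=\wedge^p(\mathcal Q^\vee\otimes\mathbb C^n)\otimes\det\mathcal Q\otimes S(-p).$$
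All homology modules of $C=R\Gamma(\mathcal K_\bullet)$ therefore have finite support.

The bundle on $G$ occurring in $\mathcal K_p$ is a sum of bundles $\mathbb S_\lambda\mathcal Q^\vee\otimes\det\mathcal Q$, with $\lambda_1\ge\lambda_2\ge0$ and $\lambda_1+\lambda_2=p$. By Bott's theorem, such a bundle has nonzero $H^q$ only in these cases:

| $q$ | condition on $\lambda$ | homological degree $p-q$ |
|---|---|---|
| $0$ | $\lambda_1\le1$ | $0$, $1$ or $2$ |
| $s-2$ | $\lambda_1\ge s$ and $\lambda_2\le2$ | at least $2$ |
| $2s-4$ | $\lambda_2\ge s+1$ | at least $6$ |

So $H_i(C)=0$ for $i<0$. In homological degrees $1$ and $0$ we get the natural presentation $V\otimes S(-1)^n\to\wedge^2V\otimes S$ of $\wedge^2N$. Thus $H_0(C)=\wedge^2N$.

The only contribution in homological degree $5$ has $p=s+3$. Hence $\mathbb H^0_{\mathfrak m}(C)$ is a subquotient of a sum of copies of $H^5_{\mathfrak m}(S(-s-3))$, and it vanishes in degrees greater than $s-2$. Apply Lemma 4.1.

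(b) The case $s=1$ is clear. For $s=2$, use the Buchsbaum–Rim complex of $N$ and the Eagon–Northcott complex of $S/I_2(L)$ [E, §A2.6]. They are exact away from $D_1$, and their $i$-th terms are generated in degrees at most $i+1$. Apply Lemma 4.1. ∎

**Lemma 4.3.** *Suppose $s\le6$ and $D_1\subsetneq X$. Then:*

(a) *$\dim D_1\le1$.*

(b) *If $s\le2$, then $D_1$ is finite.*

(c) *If $s\le5$, then $D_2$ is finite. If $s=6$, every integral curve in $D_2$ has degree at least $11$.*

*Proof.* (a) Suppose $D_1$ contains an integral surface. Since $R$ is factorial, its ideal is $(f,q)$ for some irreducible form $q$. As $s\le 6\le d$, each $s\times s$ minor is congruent modulo $q$ to a constant multiple of $f$. These constants are not all zero, since $D_1$ contains no hypersurface. Thus $s=d=6$, and the column space of $L$ is constant on $\{q=0\}\setminus X$.

After constant row operations, all rows beyond the sixth are therefore divisible by $q$. They are not all zero, again because $D_1$ contains no hypersurface. So $q$ is linear, and modulo $q$ the determinant of the first six rows is a nonzero multiple of $f$. This contradicts (G3).

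(b), (c) Let $Z\subset D_1$ be an integral curve, spanning $\Lambda\cong\mathbb P^r$. By (G2), $r\ge2$. Restrict $L$ to $\Lambda$ and replace its rows by $s+r-2$ general linear combinations. Let $N_1$ be the cokernel of the transpose of the new matrix.

The rows of $L$ generate $\mathcal O^s$ away from $D_1$. So (a) and Bertini's theorem show that $N_1$ has support of dimension one. It is then resolved by the Buchsbaum–Rim complex and has degree $\binom{s+r-2}{r-1}$.

Let $p$ be the corank of $L$ at the generic point of $Z$. The local ring of $\Lambda$ there is regular of dimension $r-1$. Over this ring, $N_1$ has $p$ generators and $p+r-2$ relations with coefficients in the maximal ideal. Reducing modulo the square of that ideal shows that its length is at least
$$p+p(r-1)-(p+r-2)=(p-1)(r-1)+1 .$$

If $s\le2$, we get $\deg Z\le r$, contrary to (G2). If $p\ge2$, we get
$$\deg Z\le\frac1r\binom{s+r-2}{r-1}.$$
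For $s\le6$ this is at most $3$ when $r=2$, and at most $7$ when $r=3$. By (G2), it follows that $r=4$ and $\deg Z\ge11$. For $s\le5$ this is impossible, since the bound is then at most $35/4$. ∎

## 5. The degrees of generators and relations

Suppose from now on that $E$ is a non-split ACM bundle of rank three on $X$. By (G1), it has no line bundle summand. Everything in this section also applies to $E^\vee$, whose invariants we mark with a prime. In particular, $a_i'=d-b_{m+1-i}$.

Define the integers
$$\alpha_i=a_i-a_1,\qquad\beta_j=b_j-a_1,\qquad k=a_1'-2a_1,\qquad k'=a_1-2a_1' .$$

**Lemma 5.1.** *Let $v\in F_1\setminus\mathfrak mF_1$ be homogeneous. The ideal generated by the coefficients of the relation $\phi(v)$ needs at least four generators. In particular, $m\ge4$ and $\beta_1>\alpha_4$.*

*Proof.* Some coordinate of $v$ is a nonzero constant. Since $\psi\phi(v)=fv$, the form $f$ lies in $\mathfrak m$ times the ideal in question. Apply (G1). ∎

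Let $\overline M=M'(d-a_1)$. In this module $y_j$ has degree $-\beta_j$, and the relation $\rho_i$ has degree $-\alpha_i$. Put
$$P=\wedge^2\overline M\Big/\bigl\langle\, y_i\wedge y_j:\ \beta_i+\beta_j\ge k+5\,\bigr\rangle .$$
Call $E$ *active* if the lowest graded piece of $M'$ is not contained in $M\times M$.

**Lemma 5.2.**

(a) *If $E$ is active, then*
$$H^0_{\mathfrak m}(P)_{d-5-k}\ne0 \tag{5}$$
*and*
$$2\alpha_4+2\le\beta_1+\beta_2\le k+4. \tag{6}$$

(b) *We have $u_1\times u_2\neq0$ and $k\le\alpha_2$. If $k<\alpha_2$, then $E$ is active.*

(c) *At least one of $E$ and $E^\vee$ is active.*

*Proof.* (a) Apply Proposition 3.1 with $t=a_1'$. In $\wedge^2\overline M$, the resulting element $\tau$ has degree $d-5-k$. In that degree, any multiple of a generator $y_i\wedge y_j$ with $\beta_i+\beta_j\ge k+5$ has a coefficient of degree at least $d$. So $\tau$ has nonzero image in $P$, which proves (5). In particular $P\ne0$, so $\beta_1+\beta_2\le k+4$. The other inequality in (6) follows from Lemma 5.1.

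(b) The saturation of $Ru_1$ in $M$ is free of rank one. It cannot contain $u_2$, since $u_1,u_2$ are independent modulo $\mathfrak mM$. So $u_1\times u_2\ne0$, and $M\times M$ begins in degree exactly $a_1+a_2$. Both remaining claims follow.

(c) Suppose neither is active. Then $u_1\in M'\times M'$, and (b) for $E^\vee$ gives $a_1=a_1'+a_2'$. In this degree, $\wedge^2M'$ is spanned by products with one factor in $M'_{a_1'}$, which is contained in $M\times M$. By (1) we get $u_1\in\mathfrak mM$, a contradiction. ∎

**Lemma 5.3.** *After reordering generators of equal degree, $u_1,u_2,u_3$ are linearly independent over $R$.*

*Proof.* Suppose not. Then the generators $u_1,\dots,u_n$ of degree at most $a_3$ span a submodule of rank two. The elements of $M'$ vanishing on it form a free module $R\zeta$. Write $u_i\times u_j=q_{ij}\zeta$ for $i,j\le n$. Then
$$q_{23}u_1-q_{13}u_2+q_{12}u_3=0 .$$
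Here $q_{12}\neq0$, and minimality of the generators gives $0<\deg q_{12}\le\alpha_2-k$. So $E$ is active.

By Lemma 5.1 this relation is not minimal, so its degree exceeds $b_1$. Together with (6), this gives
$$\beta_1<\alpha_3+\deg q_{12}\le\alpha_2+\alpha_3-k\le\alpha_2+\alpha_3+4-\beta_1-\beta_2\le2 .$$
It follows that $\beta_1=\beta_2=1$, that $\alpha_4=0$, that $n\ge4$, and that the $q_{ij}$ are quadrics. The Plücker relations among the $q_{ij}$ have degree $4<d$, so they hold in $S$. Thus the skew matrix $q=(q_{ij})$ has rank two over $S$.

Let $\Lambda$ be a general line. The image $\mathcal G$ of $q:\mathcal O_\Lambda^n\to\mathcal O_\Lambda(2)^n$ is a globally generated bundle of rank two. It carries a nonzero form $\wedge^2\mathcal G\to\mathcal O_\Lambda(2)$, so $h^0(\mathcal G)\le4$.

If $n>4$, some nonzero constant combination $u$ of $u_1,\dots,u_n$ therefore satisfies $u\times u_1=u\times u_2=0$ on $\Lambda\cap X$. Since $u_1,u_2$ are independent at these points, $u$ vanishes on $\Lambda\cap X$. But $M/I_\Lambda M$ has positive depth, so $u\in I_\Lambda M$. This is impossible in degree $a_1$.

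Hence $n=4$, and the first two columns of $\phi$ give a $4\times2$ linear matrix $L$. Up to a shift, $\operatorname{coker}L^T$ is a quotient of $M'$, so $D_1\subset X$. Also $D_1\ne X$, because $D_1$ is defined by quadrics. But a $4\times2$ linear matrix on $\mathbb P^4$ drops rank in dimension at least one. This contradicts Lemma 4.3(b). ∎

We order the generators as in Lemma 5.3. Applying the lemma to $E^\vee$, we also arrange that $y_{m-2},y_{m-1},y_m$ are independent. Put
$$e=a_1+a_2+a_3,\qquad\nu=a_1+a_1',\qquad\ell=d-1-\nu .$$
The nonzero form $\det(u_1,u_2,u_3)$ has degree $e$, and it is not constant because $E$ does not split. From the definitions,
$$1\le e=\alpha_2+\alpha_3-2k-k',\qquad \nu=-k-k',\qquad\beta_{m-2}=d-\nu-\alpha_3' . \tag{7}$$
The elements $u_1\times u_2$, $u_1\times u_3$, $u_2\times u_3$ of $M'$ are independent. So $a_2'\le a_1+a_3$ and $a_3'\le a_2+a_3$, that is,
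$$\alpha_2'\le\alpha_3-k,\qquad\alpha_3'\le\alpha_2+\alpha_3-k. \tag{8}$$

**Lemma 5.4.** *The first $m-3$ columns of $\phi$ are independent over $R$, and $\beta_j>\alpha_{j+3}$ for $j\le m-3$. If*
$$\mu_t=\#\{j\le m-3:\ \alpha_{j+3}\le t<\beta_j\},$$
*then*
$$\sum_{t=0}^{\ell}(\ell-t)\,\mu_t=de+\sum_{i=1}^3\binom{\alpha_i'}2-\sum_{i=1}^3\binom{\nu+\alpha_i+1}2, \tag{9}$$
*where $\binom z2=z(z-1)/2$.*

*Proof.* Over the fraction field of $R$, the space $\ker\phi=\operatorname{im}\psi$ consists of the vectors $(y_j(u))_j$. Such a vector is zero if its last three coordinates are zero. This proves the independence of the first $m-3$ columns.

If $\beta_j\le\alpha_{j+3}$, the first $j$ columns are independent relations among $u_1,\dots,u_{j+2}$. These generators then span a module of rank at most two, contrary to Lemma 5.3.

Apply (3) to $p(z)=\binom{b_m-z}2$. Since $\beta_m=\ell+1$, we have $p(a_1+t)-p(a_1+t+1)=\ell-t$. So the left side of (9) equals
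$$\sum_{j\le m-3}\bigl(p(a_{j+3})-p(b_j)\bigr)=3\bigl(p(0)-p(d)\bigr)-\sum_{i=1}^3p(a_i)+\sum_{i=1}^3\binom{\alpha_i'}2 .$$
Now use $p(a_i)-p(a_i+d)=p(0)-p(d)-da_i$ and $p(a_i+d)=\binom{\nu+\alpha_i+1}2$. ∎

## 6. Proof of Theorem 1

We keep the non-split bundle $E$ of §5 and derive a contradiction.

If $\min(k,k')<0$, we replace $E$ by $E^\vee$ if necessary so that $k\le k'$. Then $E$ is active by Lemma 5.2(b). If $k,k'\ge0$, we may assume that $E$ is active by Lemma 5.2(c). In either case (5) and (6) hold, and $k\ge-2$. We contradict (5) in each of the three resulting cases.

Let
$$n=\#\{i:\alpha_i=0\},\qquad s=\#\{j:\beta_j=1\},\qquad s_2=\#\{j:\beta_j=2\}.$$
When $s\ge 1$, the first $s$ columns of $\phi$ consist of an $n\times s$ linear matrix $L$, with zeros below it. With the notation of §4,
$$N(1)=\overline M/\langle y_j:j>s\rangle,$$
so $D_1\subset X$. Lemma 5.4 gives two further facts:

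- If $s\ge1$ and $\beta_{m-2}\ge2$, then $D_1\ne X$ and $s\le\mu_0=n-3$.
- If $\beta_{m-2}\ge3$, then $s_2\le\mu_1$.

### Case 1: $k=-2\le k'$

By (6), $\alpha_4=0$ and $s\ge2$. Here $P=(\wedge^2N)(2)$, so (5) says
$$H^0_{\mathfrak m}(\wedge^2N)_{d-1}\neq0.$$
By Lemma 4.2(a), it suffices to show that $s\le6$ and that $D_2$ is finite.

By (7), $e=4-k'\le6$, $\nu=e-2$ and $\ell=d+1-e$. Put $\epsilon=\sum_{i\le3}\binom{\alpha_i'}2$. By (8), $\alpha_3'\le2$, so $\epsilon\le2$. If $e\ge5$, then $k'<0$, so $E^\vee$ is active, and (6) for $E^\vee$ gives $\alpha_3'=\epsilon=0$. In all cases (7) gives $\beta_{m-2}\ge2$.

Equation (9) gives $\ell\mu_0\le de-3\binom{e-1}2+\epsilon$. Equivalently,
$$\mu_0\le e+\frac{(e-1)(6-e)/2+\epsilon}{d+1-e}.$$
The right side is $6$ for $e=6$, at most $6$ for $e=5$, and at most $4+5/3$ for $e\le4$. Hence $s\le n-3\le6$. If $s\le5$, then $D_2$ is finite by Lemma 4.3(c).

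Suppose $s=6$, so that $n=9$. Let $E_0$ be the twist of $E$ of which $u_1$ is a global section. It has $c_1(E_0)=e$. On $X\setminus D_1$, the cokernel of
$$L:\mathcal O_X(-1)^6\to\mathcal O_X^9$$
is a rank three bundle with determinant $\mathcal O(6)$. It maps to $E_0$, and the map is generically an isomorphism by Lemma 5.3. Since $\dim D_1\le1$ and $e\le6$, we must have $e=6$, and the map is an isomorphism on $X\setminus D_1$.

In particular $\nu=4$, so $H^0(E_0^\vee(t))=0$ for $t\le3$. Let $\Pi$ be a general plane; it misses $D_1$. Since $E_0^\vee$ is ACM, we also have $H^0(E_0^\vee(t)|_{\Pi\cap X})=0$ for $t\le3$. Therefore
$$L^T:H^0(\mathcal O_\Pi(t))^9\to H^0(\mathcal O_\Pi(t+1))^6$$
is injective for $t\le3$. The Hilbert function of $N/I_\Pi N$ is thus $6,9,9,6,0$, and its length is $30$.

Suppose $D_2$ contains an integral curve $Z$. Then $N$ has one-dimensional support and degree at most $30$. At the generic point of $Z$, the module $N$ has $p\ge2$ generators and $p+3$ relations with coefficients in the maximal ideal, over a regular local ring of dimension three. Its length there is at least $p+3p-(p+3)\ge3$. So $\deg Z\le10$, contrary to Lemma 4.3(c). Hence $D_2$ is finite, as required.

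### Case 2: $k=-1\le k'$

By (6), $\alpha_4=0$ and $s\ge1$. Statement (5) says $H^0_{\mathfrak m}(P)_{d-4}\ne0$. We show that $H^0_{\mathfrak m}(P)$ vanishes in all positive degrees.

By (7) and (8),
$$e=2-k'\le3,\qquad\nu=e-1,\qquad\ell=d-e\ge3,\qquad\alpha_3'\le1,\qquad\beta_{m-2}\ge3.$$
Equation (9) gives
$$\ell s+(\ell-1)s_2\le de-3\binom e2=e\ell+\frac{e(3-e)}2\le3\ell .$$
So either $s\le2$, or $s=3$ and $s_2=0$. In the second case $P=(\wedge^2N)(2)$, and we conclude by Lemmas 4.3(c) and 4.2(a).

Suppose $s\le2$. Then $D_1$ is finite by Lemma 4.3(b). The generators of $P$ are:

- the elements $y_i\wedge y_j$ with $i\le s<j\le s+s_2$, of degree $-3$;
- if $s=2$, the element $y_1\wedge y_2$, of degree $-2$.

Let $P_0$ be the submodule generated by those of degree $-3$. The quotient $P/P_0=(\wedge^2N)(2)$ is zero, or a quotient of $S(2)$ by linear forms. So it has no $H^0_{\mathfrak m}$ in positive degrees, and it remains to treat $P_0$.

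The relations of $P$ are the images of the $\rho_h\wedge y_j$. Those with $j>s$ are exactly the relations of $N(3)^{s_2}$ on the generators of $P_0$. Those with $j\le s$ have degree at most $-1$, and in them the coefficient of the generator of degree $-2$, if present, is a linear form or zero. The syzygies of a list of linear forms are generated by syzygies with constant or linear coefficients. Eliminating that generator therefore gives an exact sequence
$$0\to U\to N(3)^{s_2}\to P_0\to0,$$
with $U$ generated in degrees at most $0$.

The module $U$ is a module over $S/I_s(L)$, a ring of Krull dimension at most one. The functor $H^1_{\mathfrak m}$ is right exact on such modules. So Lemma 4.2(b) gives $H^1_{\mathfrak m}(U)_t=0$ for $t\ge1$. The same lemma gives $H^0_{\mathfrak m}(N(3))_t=0$ for $t\ge1$. Hence $H^0_{\mathfrak m}(P_0)_t=0$ for $t\ge1$, as required.

### Case 3: $k,k'\ge0$

By (6) and (7),
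$$1\le e\le2\alpha_4-2k-k'\le2-k-k'.$$
So $k\le1$, and then (6) gives $\alpha_4\le1$. Returning to (6) and (7), we find
$$k=0,\qquad\alpha_3=\alpha_4=1,\qquad\beta_1=\beta_2=2,\qquad e=\alpha_2+1-k'\in\{1,2\}.$$
Moreover $\nu=-k'\le0$, so $\ell\ge d-1$. By (8), $\alpha_2'\le1$ and $\alpha_3'\le2$. Hence $\beta_{m-2}\ge d-2\geq 3$.

If $e=1$, the right side of (9) is at most $d+1$. If $e=2$, then $\alpha_2=1$ and $\nu=0$, so it is at most $2d-1$. In both cases
$$(d-2)s_2\le2d-1<3(d-2).$$
Thus $s_2=2$, and $P=(S/\mathfrak a)(4)$, where $\mathfrak a$ is generated by the entries of the first two columns of $\phi$. Statement (5) becomes
$$H^0_{\mathfrak m}(S/\mathfrak a)_{d-1}\ne0 .$$

Since $\alpha_3=1$, the ideal $\mathfrak a$ is generated by linear forms and at most four quadrics, at most two from each column. By Lemma 5.1 it contains two independent linear forms. It also contains $f$, because $P$ is an $R$-module. If its zero locus were infinite, $X$ would contain a line or a conic, contrary to (G2).

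So Lemma 4.1 applies to the Koszul complex on these generators. Its fifth term is generated in degrees at most $4\cdot2+1=9$. Hence $H^0_{\mathfrak m}(S/\mathfrak a)_t=0$ for $t\ge5$. Since $d-1\ge5$, this is a contradiction.

All three cases are impossible, so every rank three ACM bundle on $X$ splits. Together with (G1), this proves Theorem 1. ∎
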